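\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}

\title{Intersection local times and Hermite processes:\\ the full range and the exact rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bojdecki, Gorostiza and Talarczyk obtained the Rosenblatt process from the pairwise intersection local times of a Poisson system of charged $\alpha$-stable particles, $1/2<\alpha<1$. Treszczotko treated $k$-fold intersections for $1-1/k<\alpha<1$, in the sense of finite-dimensional distributions. We prove a functional limit theorem for every $k\ge2$ in the whole range $1-1/k<\alpha\le2$, and we find its exact rate for smooth functionals of the path: $T^{-|1-1/\alpha|}$, or $1/\log T$ if $\alpha=1$. For $\alpha<1$ we show that the finite-dimensional distributions converge in total variation at the exact rate $T^{1-1/\alpha}$, and we identify the first correction term.

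\medskip\noindent
{\bf Keywords:} Hermite process, Rosenblatt process, intersection local time, particle system, total variation, rate of convergence.

\noindent
{\bf MSC:} Primary 60G18; Secondary 60F17, 60J55.
\end{abstract}

\section{Introduction}

Hermite processes are the limits in the non-central limit theorems of Taqqu \cite{T1,T2} and of Dobrushin and Major \cite{DM}. They are selfsimilar and have stationary increments, and the process of order $k$ belongs to the $k$-th Wiener chaos. Order one gives fractional Brownian motion, and order two gives the Rosenblatt process.

Bojdecki, Gorostiza and Talarczyk \cite{BGT} showed that the Rosenblatt process also comes from a particle system. Particles start from a Poisson configuration on $\R$, move as independent symmetric $\alpha$-stable processes $w^j$, and carry independent symmetric charges $\sigma_j=\pm1$. Let $\Lambda(w^{j_1},\dots,w^{j_k};T)$ be the intersection local time of $k$ particles up to time $T$, and put
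\begin{equation}\label{eq:xi}
\xi^T_t=(Ta_T)^{-k/2}\sum_{j_1,\dots,j_k\ \mathrm{distinct}}\sigma_{j_1}\cdots\sigma_{j_k}
\langle\Lambda(w^{j_1},\dots,w^{j_k};T),\one_{[0,t]}\rangle,\qquad t\ge0,
\end{equation}
where $a_T=1$ for $\alpha<1$. Theorem 3.5 of \cite{BGT} says that for $k=2$ and $1/2<\alpha<1$ the process $\xi^T$ converges in law in $C([0,\tau])$ to a multiple of the Rosenblatt process. The closest later work is by Treszczotko \cite{Tr}. For every $k\ge2$ and $1-1/k<\alpha<1$ he proved that the finite-dimensional distributions converge to those of a multiple of the Hermite process of order $k$. Both theorems concern transient motions, and neither gives a rate.

Our aim is to cover all admissible $\alpha$ and to determine the speed of convergence. Define
\begin{equation}\label{eq:ae}
(a_T,e_T)=\begin{cases}(1,\ T^{1-1/\alpha}),&\alpha<1,\\ (\log T,\ 1/\log T),&\alpha=1,\\ (T^{1-1/\alpha},\ T^{1/\alpha-1}),&\alpha>1.\end{cases}
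\end{equation}
There are two results, and both appear to be new already for $k=2$.

The first (Theorem \ref{t:func}) holds for all $k\ge2$ and $1-1/k<\alpha\le2$, which is the whole range where the intersection local time exists in $L^2$. The process $\xi^T$ converges in law in a Hilbert space of H\"older continuous paths, and hence in $C([0,\tau])$. The limit $\zeta$ is a multiple of the Hermite process of order $k$ with index
\[
H=\min\{1,\ 1-k(1-\alpha)/2\}.
\]
For $H=1$ this is a straight line with a random slope. The distance between $\xi^T$ and $\zeta$, measured with smooth functionals of the path, is bounded above and below by multiples of $e_T$.

The second (Theorem \ref{t:tv}) removes all regularity from the test functions when $\alpha<1$. The law of $(\xi^T_{t_1},\dots,\xi^T_{t_m})$ has a two-term expansion in total variation norm. Consequently its total variation distance to the limit is asymptotic to a positive constant times $T^{1-1/\alpha}$.

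Rates in non-central limit theorems for functionals of Gaussian fields are studied in \cite{BN,ALOV}. In our case the underlying field is not Gaussian. Total variation bounds for polynomials in independent variables are given in \cite{NP,BC,KZ}, under a Doeblin-type condition on those variables. Here the independent variables are occupation measures, and the required smoothness has to be produced from the motion of the particles.

Several of our tools have classical sources. The link between Poisson symmetric statistics and multiple Wiener integrals goes back to \cite{DyM}. Our interpolation between a Poisson and a Gaussian field is a continuous form of the Lindeberg method of \cite{MOO}; see \cite{MZ} for a recent invariance principle on Poisson chaos. Smooth test functions on fractional Sobolev spaces were used in \cite{CD}. The decoupling of characteristic functions is Weyl differencing, as in G\"otze's work \cite{G}. Deriving regularity of a law from almost measure preserving transformations is the idea of the stratification method \cite{DLS}. What is specific to this paper is their combination with particles that visit an interval only once, and with piecewise linear dilations of the whole system.

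Section 2 contains the background. The functional limit theorem is stated in Section 3, and the expansion in total variation in Section 4. Section 5 discusses the limits of these results. All proofs are in Section 6.

Throughout, $k\ge2$, $1-1/k<\alpha\le2$, $T\ge3$ and $0<\eps<1$. Further notation:\\
$\mathcal S$, $\mathcal S'$: the Schwartz space and its dual,\\
$\widehat\varphi(z)=\int e^{iz\cdot x}\varphi(x)\,dx$: the Fourier transform,\\
$f$: a smooth symmetric probability density supported in $[-1,1]$, and $f_\eps(x)=\eps^{-1}f(x/\eps)$,\\
$\|\cdot\|_{\mathrm{var}}$: the total variation norm; $\dtv$ is half of the corresponding distance between laws,\\
$C,c,c_i$: positive constants that do not depend on $T$, $\eps$ or the Fourier variable $\theta$.

\section{Background}

\subsection{Hermite processes}

Let $p_s$ be the stable density with $\widehat p_s(z)=e^{-s|z|^\alpha}$, so that $p_s(0)=\pi^{-1}\Gamma(1+1/\alpha)s^{-1/\alpha}$. Put
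\[
r_\alpha=\frac{2\alpha^2\,\Gamma(1+1/\alpha)}{\pi(2\alpha-1)|1-\alpha|}\quad(\alpha\ne1),\qquad r_1=\frac2\pi,
\]
and
\[
K(x)=2\int_0^\infty p_s(x)\,ds=c_\alpha|x|^{\alpha-1}\quad(\alpha<1),\qquad K(x)\equiv r_\alpha\quad(\alpha\ge1).
\]
Let $X$ be the centered Gaussian $\mathcal S'$-random variable with covariance kernel $K(x-y)$. Write $X^\eps=f_\eps*X$ and $K^\eps=K*f_\eps*f_\eps$. Define the Hermite polynomials by $\sum_n z^n\He_n(x;v)/n!=e^{zx-z^2v/2}$. For $1\le n\le k$ the limits
\begin{equation}\label{eq:zeta}
\zeta^{(n)}_t=L^2\text{-}\lim_{\eps\to0}\int_0^t\He_n(X^\eps(x);K^\eps(0))\,dx
\end{equation}
exist. They have moments of all orders because they belong to a Wiener chaos. We write $\zeta=\zeta^{(k)}$ and $V=\zeta^{(k-1)}$.

For $\alpha<1$ the spectral measure of $X$ is $\pi^{-1}|z|^{-\alpha}dz$, and $\zeta$ is a positive multiple of the Hermite process of order $k$ with index $H=1-k(1-\alpha)/2$. See \cite{D,Tr}, and Theorem 3.2 of \cite{BGT} for $k=2$. For $\alpha\ge1$ the field $X$ is constant in space, and $\zeta_t=r_\alpha^{k/2}\,t\,\He_k(\mathcal N;1)$ with $\mathcal N$ standard normal.

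\subsection{The particle system}

Let $P_x$ be the law of the stable process started at $x$, and let $Q=\int_\R P_x\,dx$. The measure $Q$ is invariant under time shifts and, on bounded time intervals, under time reversal. The particle system $\{(w^j,\sigma_j)\}_j$ is the Poisson process with intensity $Q\otimes\frac12(\delta_1+\delta_{-1})$.

\begin{lem}\label{l:hit}
The $Q$-measure of the paths that visit a given interval of length $\delta$ during a given time interval of length $s$ is at most $C(\delta+s\delta^{1-\alpha})$.
\end{lem}

In particular, only finitely many particles visit a bounded set before time $T$.

Let $L_w=\int_0^T\delta_{w_s}\,ds$ and $U_T=\int_0^Tp_s\,ds$. By the Markov property,
\begin{equation}\label{eq:KT}
\frac1{Ta_T}\int L_w(dx)L_w(dy)\,Q(dw)=K_T(x-y)\,dx\,dy,\qquad
K_T=\frac2{a_T}\int_0^T\Big(1-\frac sT\Big)p_s\,ds .
\end{equation}
For $x$ in a bounded set,
\begin{equation}\label{eq:UT}
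\frac{K_T(x)}2\le\frac{U_T(x)}{a_T}\le
\begin{cases}C|x|^{\alpha-1},&\alpha<1,\\ C(1+|\log|x||),&\alpha=1,\\ C,&\alpha>1.\end{cases}
\end{equation}
For $\alpha=1$ this follows from $U_T(x)=(2\pi)^{-1}\log(1+T^2/x^2)$.

\subsection{Intersection local time}

We shall need paths of different durations. A \emph{piece} is a pair $\omega=(s,(w_u)_{0\le u<s})$, and its occupation measure is $L_\omega=\int_0^s\delta_{w_u}du$. For a bounded Borel function $\psi$ with bounded support, put
\[
\langle\Lambda_\eps(\omega_1,\dots,\omega_k),\psi\rangle=\int\psi(x)\prod_{i=1}^k(f_\eps*L_{\omega_i})(x)\,dx .
\]

\begin{lem}\label{l:ilt}
Let $\mu$ be a $\sigma$-finite measure on pieces such that $\int L_\omega(dx)L_\omega(dy)\,\mu(d\omega)=\Gamma(x,y)\,dx\,dy$ with $\Gamma\in L^k_{\rm loc}(\R^2)$. Then $\langle\Lambda_\eps,\psi\rangle$ converges in $L^2(\mu^{\otimes k})$ as $\eps\to0$. The limit $\langle\Lambda,\psi\rangle$ has squared norm $\iint\psi(x)\psi(y)\Gamma(x,y)^k\,dx\,dy$. It does not depend on $f$, and it is unchanged if $(f_\eps*L_{\omega_1})(x)\,dx$ is replaced by $L_{\omega_1}(dx)$.
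\end{lem}

By \eqref{eq:KT} and \eqref{eq:UT}, the lemma applies to $Q$ with duration $T$, because $k(1-\alpha)<1$. This defines the terms of \eqref{eq:xi}. The last assertion of the lemma shows that the definition agrees with those of \cite{BGT,Tr}.

\subsection{A space of paths}

Fix $\tau>0$ and $0<\beta<2H-1$, and let $I=[0,\tau]$. For $\varphi\in L^2(I)$, extended by zero, put $\J\varphi(t)=\int_0^t\varphi$ and
\[
\|\J\varphi\|^2=\iint_{I^2}\frac{\varphi(x)\varphi(y)}{|x-y|^\beta}\,dx\,dy=c\int|\widehat\varphi(z)|^2|z|^{\beta-1}dz .
\]
The completion $\HH$ in this norm is the fractional Sobolev space of order $(1+\beta)/2$ of functions on $I$ that vanish at $0$. The map $\J:L^2(I)\to\HH$ is bounded. The Plancherel and Schwarz inequalities give $|y(t)-y(s)|\le C|t-s|^{\beta/2}\|y\|$ for $y\in\HH$. Thus $\HH$ is continuously embedded in $C(I)$.

For $G\in C^4(\HH)$ let $[G]=\max_{0\le j\le4}\sup_y\|D^jG(y)\|$. For $\HH$-valued random variables define
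\[
d_\HH(Y,Y')=\sup\{|EG(Y)-EG(Y')|:\ [G]\le1\}.
\]
Convergence in $d_\HH$ implies convergence in law in $\HH$. Indeed, indicators of finite intersections of balls can be approximated from above and below by functions with $[G]<\infty$, and these sets determine convergence (\cite{Bi}, Section 2).

\section{Particle picture for Hermite processes}

\begin{lem}\label{l:def}
The sum in \eqref{eq:xi} has finitely many nonzero terms almost surely. The processes $\xi^T$ and $\zeta^{(n)}$, $n\le k$, have versions in $\HH$. These versions are the limits in $L^2(\Omega;\HH)$ of the mollified processes, obtained by putting $\Lambda_\eps$ in \eqref{eq:xi} and by omitting the limit in \eqref{eq:zeta}.
\end{lem}

\begin{thm}\label{t:func}
Let $k\ge2$, $1-1/k<\alpha\le2$, $\tau>0$ and $0<\beta<2H-1$. As $T\to\infty$, the process $\xi^T$ converges in law to $\zeta$ in $\HH$, and hence in $C([0,\tau])$. Moreover, for all large $T$,
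\[
c\,e_T\le d_\HH(\xi^T,\zeta)\le C\,e_T ,
\]
where $e_T$ is given by \eqref{eq:ae}.
\end{thm}

For $k=2$ and $\alpha<1$, the convergence in $C([0,\tau])$ is Theorem 3.5 of \cite{BGT}. For $\alpha<1$, the convergence of finite-dimensional distributions is the theorem of \cite{Tr} quoted in the Introduction. Our proof uses neither of them.

\section{Expansion in total variation}

In this section $1-1/k<\alpha<1$, and $0=t_0<t_1<\dots<t_m$ are fixed. Put
\[
b_0=\min\Big\{1,\ \frac32\Big(\frac1\alpha-1\Big)\Big\}.
\]
Since $\alpha>1/2$, we have $b_0>1/\alpha-1$.

\begin{thm}\label{t:tv}
Let $\mu_T$ be the law of $(\xi^T_{t_1},\dots,\xi^T_{t_m})$. The vector $(\zeta_{t_1},\dots,\zeta_{t_m})$ has a density $\varrho_0\in\mathcal S(\R^m)$. The formula
\[
\widehat\varrho_1(\theta)=\frac{k^2r_\alpha}2\,E\Big[\exp\Big(i\sum_j\theta_j\zeta_{t_j}\Big)\Big(\sum_j\theta_jV_{t_j}\Big)^2\Big]
\]
defines a nonzero real function $\varrho_1\in\mathcal S(\R^m)$. For every $b<b_0$,
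\[
\big\|\mu_T-(\varrho_0+T^{1-1/\alpha}\varrho_1)\,dx\big\|_{\mathrm{var}}\le C(b)\,T^{-b}.
\]
\end{thm}

In the Rosenblatt case $k=2$, the process $V$ is a multiple of fractional Brownian motion with index $(1+\alpha)/2$. Taking $b\in(1/\alpha-1,b_0)$ gives the exact rate and constant.

\begin{cor}
As $T\to\infty$,
\[
T^{1/\alpha-1}\,\dtv\big((\xi^T_{t_j})_{j\le m},(\zeta_{t_j})_{j\le m}\big)\longrightarrow\frac12\int|\varrho_1|\in(0,\infty).
\]
For $m=1$, the Kolmogorov distance multiplied by $T^{1/\alpha-1}$ tends to $\sup_x|\int_{-\infty}^x\varrho_1|>0$.
\end{cor}

The statement of Theorem \ref{t:tv} is preserved by a linear change of coordinates, so we work with increments. For a path $y$ write $\Delta y=(y(t_j)-y(t_{j-1}))_{j\le m}$. Let $\phi_T$ and $\phi$ be the characteristic functions of $\Delta\xi^T$ and $\Delta\zeta$, and let
\[
\Psi(\theta)=\tfrac12k^2r_\alpha\,E\big[e^{i\theta\cdot\Delta\zeta}(\theta\cdot\Delta V)^2\big].
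\]
The theorem rests on three propositions. The first controls low frequencies.

\begin{prop}\label{p:exp}
For all $\theta\in\R^m$, $\ |\phi_T(\theta)-\phi(\theta)-e_T\Psi(\theta)|\le C(1+|\theta|)^4T^{-b_0}$.
\end{prop}

The second controls frequencies up to any power of $T$.

\begin{prop}\label{p:decay}
For all $\theta\in\R^m$, $\ |\phi_T(\theta)|\le C\exp\{-c\,(T\wedge|\theta|)^{1/(k+1)}\}$.
\end{prop}

The law of $\Delta\xi^T$ has an atom at $0$, so $\phi_T$ is not integrable. The third proposition takes the place of integrability.

\begin{prop}\label{p:dil}
Let $F=\Delta\xi^T$, $0<\eta\le1$ and $u_1,\dots,u_m\in[1,1+\eta]$. Then
\[
\dtv\big(F,(u_1F_1,\dots,u_mF_m)\big)\le CT^2\eta^{1-\alpha},
\]
where $C$ does not depend on $\eta$ or the $u_j$.
\end{prop}

\section{Additional comments}

\subsection{The range of $\alpha$}

If $\alpha\le1-1/k$, then $K_T(x)\ge c(T)|x|^{\alpha-1}$ near $0$, so $K_T\notin L^k_{\rm loc}$. By Fatou's lemma the $L^2(Q^{\otimes k})$-norm of $\langle\Lambda_\eps,\one_{[0,t]}\rangle$ tends to infinity as $\eps\to0$. In this sense the range in Theorem \ref{t:func} cannot be enlarged.

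\subsection{Other distances}

Theorem \ref{t:tv} has no analogue for the law of the whole path. The process $\xi^T$ is a finite signed sum of nondecreasing functions, whereas $\zeta$ has paths of unbounded variation when $H<1$ \cite{V}. Their laws on $C([0,\tau])$ are therefore mutually singular. We do not determine the exact rate for functionals that are merely Lipschitz in the supremum norm. We also make no claim about total variation for $\alpha\ge1$.

\subsection{Densities of Hermite processes}

Absolute continuity of the finite-dimensional distributions of Hermite processes is due to Loosveldt, Nachit, Nourdin and Tudor \cite{LNNT}. Smoothness of the densities is due to Moldavskaya \cite{Mo}. These results use Malliavin calculus and are not needed here. Proposition \ref{p:decay} gives another proof, since it implies $|\phi(\theta)|\le C\exp\{-c|\theta|^{1/(k+1)}\}$.

\section{Proofs}

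\noindent{\bf Proof of Lemma \ref{l:hit}} Let $J$ be the interval, which we may take closed. By the strong Markov property and scaling, after its first visit to $J$ the path stays within distance $\delta$ of $J$ for a time $\delta^\alpha$ with probability at least $c$. The $Q$-integral of the time spent in this neighborhood during a period of length $s+\delta^\alpha$ equals $3\delta(s+\delta^\alpha)$. Divide by $c\delta^\alpha$. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{l:ilt}} Take two approximations of the kinds mentioned in the lemma. Their inner product is $\iint\psi(x)\psi(y)\prod_{i\le k}\Gamma_i(x,y)\,dx\,dy$, where $\Gamma_i$ is $\Gamma$ convolved in each variable with a mollifier or with $\delta_0$. As the parameters tend to $0$, $\Gamma_i\to\Gamma$ in $L^k_{\rm loc}$. By H\"older's inequality all these inner products tend to $\iint\psi\psi\,\Gamma^k$. \qed

\medskip
Since $\beta<2H-1$, we can fix $q$ with $q>k/(1-\beta)$ and $q(1-\alpha)<1$. H\"older's inequality gives, for $n\le k$,
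\begin{equation}\label{eq:holder}
\int_{I^4}\frac{|g_1\cdots g_n|}{|x_1-x_2|^\beta|x_3-x_4|^\beta}\,dx\le C\prod_{i=1}^n\|g_i\|_{L^q(I^4)} .
\end{equation}
The same holds on $I^2$ with one singular factor, and it holds without these factors.

\medskip
\noindent{\bf Proof of Lemma \ref{l:def}} A term of \eqref{eq:xi} vanishes unless all $k$ particles visit $[-1,t+1]$, so Lemma \ref{l:hit} gives the first claim. For symmetric $g$, the Mecke formula and the symmetry of the charges give
\[
E\Big(\sum_{\rm distinct}\sigma_{j_1}\cdots\sigma_{j_k}\,g(w^{j_1},\dots,w^{j_k})\Big)^2=k!\int g^2\,dQ^{\otimes k}.
\]
By Lemma \ref{l:ilt}, the mollified sum converges to $\xi^T_t$ in $L^2(\Omega)$ for each $t$. The inner product in $L^2(\Omega;\HH)$ of the mollified processes with parameters $\eps,\eps'$ is
\[
k!\iint_{I^2}|x-y|^{-\beta}\,(K_T*f_\eps*f_{\eps'})^k(x-y)\,dx\,dy .
\]
It converges as $\eps,\eps'\to0$, by \eqref{eq:UT} and \eqref{eq:holder}. For $\zeta^{(n)}$ replace $k,K_T$ by $n,K$. \qed

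\medskip
Let $R_T=K-K_T$. Let $M_T(x_1,\dots,x_4)$ be the density of the measure $(Ta_T)^{-2}\int L_w^{\otimes4}\,Q(dw)$.

\begin{lem}\label{l:ker}
In $L^q$ of any bounded interval or cube,
\[
\|K\|_q+\|K_T\|_q\le C,\qquad\|M_T\|_q\le Ca_T/T\le Ce_T,\qquad\|R_T\|_q\le Ce_T .
\]
Moreover $R_T/e_T\to R$ in $L^q$, where $R=r_\alpha$ for $\alpha<1$, $R(x)=\frac2\pi(1+\log|x|)$ for $\alpha=1$, and $R(x)=c|x|^{\alpha-1}$ for $\alpha>1$. For $\alpha<1$ we also have
\begin{equation}\label{eq:Rhat}
0\le R_T\le R_T(0)=r_\alpha e_T,\qquad \widehat R_T(z)=\frac{2(1-e^{-T|z|^\alpha})}{T|z|^{2\alpha}} .
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:UT}. Ordering the four times and using the Markov property, we get
\[
M_T(x)\le\frac{a_T}T\sum_{\pi}\prod_{i=1}^3\frac{U_T(x_{\pi(i+1)}-x_{\pi(i)})}{a_T},
\]
where the sum runs over permutations of $\{1,2,3,4\}$. Integrate the $q$-th power of each product successively, starting from one end of the chain. This gives $\|M_T\|_q\le Ca_T/T$. The inequality $a_T/T\le Ce_T$ holds because $1/2<\alpha\le2$.

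For $\alpha<1$, scaling gives
\[
R_T(x)=2\int_0^\infty\Big(\frac sT\wedge1\Big)p_s(x)\,ds=2e_T\int_0^\infty(s\wedge1)\,p_s(xT^{-1/\alpha})\,ds .
\]
This yields \eqref{eq:Rhat} and the convergence. For $\alpha=1$, direct integration gives
\[
\frac{R_T(x)}{e_T}=\frac2\pi\Big(1+\log|x|-\frac12\log\Big(1+\frac{x^2}{T^2}\Big)-\frac{|x|}T\arctan\frac T{|x|}\Big).
\]
For $\alpha>1$ we have $K_T(0)=r_\alpha$. Hence $R_T(x)/e_T=2\int_0^T(1-s/T)(p_s(0)-p_s(x))\,ds$, which increases to $\pi^{-1}\int(1-\cos zx)|z|^{-\alpha}dz=c|x|^{\alpha-1}$.
\end{proof}

A superscript $\eps$ on a kernel denotes convolution with $f_\eps$ in each of its spatial variables. For example, $R_T^\eps=R_T*f_\eps*f_\eps$. The norm bounds of Lemma \ref{l:ker} hold for the mollified kernels, uniformly in $\eps$.

We now interpolate between the particle system and $X$. Let $u,v\in[0,1]$. Take the particle system with its intensity multiplied by $u$. Independently, take a Brownian motion $(X_v)$ in $\mathcal S'$ with $X_1=X$. Put $\ell_w=(Ta_T)^{-1/2}f_\eps*L_w$, and define $W_n(x)$, $x\in I$, by
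\begin{equation}\label{eq:gen}
\sum_{n\ge0}\frac{z^n}{n!}W_n(x)=\prod_j\big(1+z\sigma_j\ell_{w^j}(x)\big)\cdot\exp\Big\{zX_v^\eps(x)-\frac{z^2}2vK^\eps(0)\Big\}.
\end{equation}
Unless stated otherwise we take $v=1-u$, and we write $E_u$ when the value of $u$ matters. For $u=1$, $\J W_k$ is the mollified version of $\xi^T$. For $u=0$, $\J W_n$ is the mollified version of $\zeta^{(n)}$. All estimates below are uniform in $u$.

\begin{lem}\label{l:mom}
Let $\widetilde K=uK_T^\eps+(1-u)K^\eps$. There is a function $S\ge0$ on $I^4$ with $\|S\|_q\le C$ such that
\begin{equation}\label{eq:mom}
EW_n(x)W_{n'}(y)=\delta_{nn'}\,n!\,\widetilde K(x-y)^n,\qquad 0\le E\prod_{a=1}^4W_n(x_a)\le(n!)^4S(x)^n .
\end{equation}
Consequently
\begin{equation}\label{eq:four}
E\|\J W_n\|^4\le C\quad(n\le k),\qquad\int E\|\J(W_n\ell_w)\|^4\,Q(dw)\le\frac{Ca_T}T\quad(n\le k-1).
\end{equation}
\end{lem}

\begin{proof}
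Multiply four copies of \eqref{eq:gen}, with variables $(z_a,x_a)$, and take the expectation. Write $K_{ab}=\widetilde K(x_a-x_b)$. The exponential formula for Poisson processes and the symmetry of the charges give
\[
\exp\Big\{\sum_{a<b}z_az_bK_{ab}+u\,z_1z_2z_3z_4M_T^\eps(x)\Big\}.
\]
Putting $z_3=z_4=0$ gives the first formula in \eqref{eq:mom}. In a term of the coefficient of $(z_1z_2z_3z_4)^n$, the factors $K_{12}$ and $K_{34}$ must have equal exponents. The same is true of $K_{13},K_{24}$ and of $K_{14},K_{23}$. So this coefficient is nonnegative and at most $S^n$, where
\[
S=K_{12}K_{34}+K_{13}K_{24}+K_{14}K_{23}+M_T^\eps .
\]
Lemma \ref{l:ker} gives $\|S\|_q\le C$. Finally $\int\prod_a\ell_w(x_a)\,Q(dw)=M_T^\eps(x)$, so \eqref{eq:four} follows from \eqref{eq:holder}.
\end{proof}

In the next lemma, a smooth kernel on $I^2$ is identified with the corresponding trace class operator on $L^2(I)$.

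\begin{lem}\label{l:int}
Let $[G]<\infty$ and $|h|\le1$. Put
\[
F=\J(W_k+hW_{k-1}),\qquad B=kW_{k-1}+h(k-1)W_{k-2},\qquad\Phi(u)=E_uG(F).
\]
Let $A$ be the random operator on $L^2(I)$ given by $\langle A\varphi,\varphi'\rangle=D^2G(F)[\J(B\varphi),\J(B\varphi')]$. Then
\begin{equation}\label{eq:der}
\Big|\Phi'(u)+\frac12E\Tr(AR_T^\eps)\Big|\le C\sup\|D^4G\|\,\frac{a_T}T,
\end{equation}
and
\begin{equation}\label{eq:der2}
|\Phi'(u)|\le C[G]\,e_T .
\end{equation}
\end{lem}

\begin{proof}
Regard $\Phi$ first as a function of two variables $u,v$. For fixed $T$ and $\eps$, the number of particles that contribute to \eqref{eq:gen} is Poisson with finite mean, and the functions $\ell_w$ are uniformly bounded. Hence $\sup_I|W_n|$ has moments of all orders, bounded in $(u,v)$. This justifies the following differentiations and shows that the partial derivatives are continuous.

Adding a particle $(w,\sigma)$ multiplies \eqref{eq:gen} by $1+z\sigma\ell_w$. It therefore changes $F$ by $\sigma D_w$, where $D_w=\J(B\ell_w)$. Thus
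\[
\partial_u\Phi=\int E\Big[\frac{G(F+D_w)+G(F-D_w)}2-G(F)\Big]Q(dw).
\]
Apply Taylor's formula; the odd terms cancel. Since $\int\ell_w(x)\ell_w(y)\,Q(dw)=K_T^\eps(x-y)$, the second order term is $\frac12E\Tr(AK_T^\eps)$. The remainder is at most $\frac1{24}\sup\|D^4G\|\int E\|D_w\|^4\,Q(dw)$. At $v=1-u$ this is bounded by \eqref{eq:four}.

In the variable $v$, It\^o's formula gives $dW_n=nW_{n-1}\,dX_v^\eps$. So $dF=\J(B\,dX_v^\eps)$ and $\partial_v\Phi=\frac12E\Tr(AK^\eps)$. Since $\Phi'=\partial_u\Phi-\partial_v\Phi$, we obtain \eqref{eq:der}.

It remains to show that $E|\Tr(AR_T^\eps)|\le C[G]e_T$. Let $\Gamma$ be a smooth positive semidefinite kernel. Expanding it in eigenfunctions, we get
\[
|\Tr(A\Gamma)|\le[G]\iint_{I^2}|x-y|^{-\beta}B(x)B(y)\Gamma(x,y)\,dx\,dy .
\]
By \eqref{eq:mom} and \eqref{eq:holder},
\begin{equation}\label{eq:trace}
E|\Tr(A\Gamma)|\le C[G]\,\|\Gamma\|_{L^q(I^2)} .
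\end{equation}
If $\alpha<1$, then $R_T^\eps$ is positive semidefinite by \eqref{eq:Rhat}, and we are done.

Let $\alpha\ge1$. Put $\bar R(x)=\tau^{-1}\int_IR_T^\eps(x-y)\,dy$, let $\bar r$ be the mean of $\bar R$ over $I$, and let
\[
\Gamma(x,y)=\bar R(x)+\bar R(y)-\bar r-R_T^\eps(x-y).
\]
Since $K$ is constant, $\Gamma=(1-P)K_T^\eps(1-P)$, where $P$ is the orthogonal projection onto constants. So $\Gamma$ is positive semidefinite. Lemma \ref{l:ker} gives $\sup_I|\bar R|+\|\Gamma\|_q\le Ce_T$. Now
\[
\Tr(AR_T^\eps)=2\langle A\bar R,1\rangle-\bar r\langle A1,1\rangle-\Tr(A\Gamma).
\]
For the first two terms use $E\|\J(B\varphi)\|^2\le C\sup|\varphi|^2$, which follows from \eqref{eq:mom} and \eqref{eq:holder}. For the third use \eqref{eq:trace}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:func}} Integrate \eqref{eq:der2} over $u\in[0,1]$ with $h=0$, and let $\eps\to0$ using Lemma \ref{l:def}. This gives the upper bound, and hence the convergence in law.

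For the lower bound let $t=\tau\wedge1$, $h=0$ and $G(y)=\cos(\theta y(t))$, where $0<\theta\le1$. By \eqref{eq:der},
\[
\Phi'(u)=\frac{\theta^2}2E[\cos(\theta F(t))Z]+O(\theta^4e_T),\qquad
Z=k^2\iint_{[0,t]^2}W_{k-1}(x)W_{k-1}(y)R_T^\eps(x-y)\,dx\,dy .
\]
By \eqref{eq:mom}, \eqref{eq:holder} and Lemma \ref{l:ker}, $EZ^2\le Ce_T^2$. Also $EF(t)^4\le C$ by \eqref{eq:four}. Replacing the cosine by $1$ therefore changes $\Phi'(u)$ by $O(\theta^4e_T)$. Next,
\[
\int_0^1E_uZ\,du=k\,k!\int_0^1\!\iint_{[0,t]^2}\widetilde K^{k-1}R_T^\eps\,du=k!\iint_{[0,t]^2}\big((K^\eps)^k-(K_T^\eps)^k\big),
\]
where all kernels are evaluated at $x-y$. Letting $\eps\to0$, we get
\[
E\cos(\theta\xi^T_t)-E\cos(\theta\zeta_t)=\frac{k!\,\theta^2}2\iint_{[0,t]^2}(K^k-K_T^k)+O(\theta^4e_T).
\]
By Lemma \ref{l:ker}, $e_T^{-1}\iint(K^k-K_T^k)\to k\iint K^{k-1}R$. This limit is not zero. For $\alpha\ne1$ the integrand is positive. For $\alpha=1$ we have $\iint_{[0,t]^2}(1+\log|x-y|)\,dx\,dy=t^2(\log t-\frac12)<0$. Fixing a sufficiently small $\theta$ completes the proof. \qed

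\medskip
From now on $\alpha<1$ and $\tau=t_m$. We put
\[
D_j=(t_{j-1},t_j],\qquad\psi=\sum_{j=1}^m\theta_j\one_{D_j},\qquad\gamma=1-k(1-\alpha)\in(0,1).
\]
We write $\nu(z)=c|z|^{-1-\alpha}$ for the L\'evy density of the stable process.

\medskip
\noindent{\bf Proof of Proposition \ref{p:exp}} Apply Lemma \ref{l:int} to the real and imaginary parts of $G(y)=e^{i\theta\cdot\Delta y}$. Here $[G]\le C(1+|\theta|)^4$. Write $Y_n=\int\psi W_n$ and $Y(z)=\int\psi(x)W_{k-1}(x)e^{izx}dx$, so that $Y(0)=Y_{k-1}$. For $h=0$, \eqref{eq:der} reads
\[
\Phi'(u)=\frac{k^2}{4\pi}\int E\big[e^{iY_k}|Y(z)|^2\big]\,\widehat R_T(z)\widehat f(\eps z)^2\,dz+O(|\theta|^4/T).
\]
By \eqref{eq:mom}, $E|Y(z)|^2\le C|\theta|^2$ and $E|Y(z)-Y(0)|^2\le C|\theta|^2z^2$. Hence
\[
E\big||Y(z)|^2-Y_{k-1}^2\big|\le C|\theta|^2(1\wedge|z|).
\]
Since $1<2\alpha<2$, \eqref{eq:Rhat} gives $\int(1\wedge|z|)\widehat R_T(z)\,dz\le C/T$. Therefore
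\begin{equation}\label{eq:step}
\Phi'(u)=\frac{k^2}2R_T^\eps(0)\,E_u[e^{iY_k}Y_{k-1}^2]+O\big((1+|\theta|)^4/T\big).
\end{equation}

We next replace $E_u$ by $E_0$. For $0<h\le1$,
\[
\big|Y_{k-1}^2-h^{-2}(2-e^{ihY_{k-1}}-e^{-ihY_{k-1}})\big|\le h^2Y_{k-1}^4/12 .
\]
Use \eqref{eq:four} for the right side, and \eqref{eq:der2} with the parameters $0,h,-h$ for the three exponentials. This gives
\[
\big|E_u[e^{iY_k}Y_{k-1}^2]-E_0[e^{iY_k}Y_{k-1}^2]\big|\le C(1+|\theta|)^4(h^2+h^{-2}e_T).
\]
Take $h=e_T^{1/4}$, insert the result in \eqref{eq:step}, and integrate over $u$. We have $0\le R_T^\eps(0)\le r_\alpha e_T$, and $R_T^\eps(0)\to r_\alpha e_T$ as $\eps\to0$. By Lemma \ref{l:def}, we obtain the assertion with the error $C(1+|\theta|)^4(T^{-1}+e_T^{3/2})$. \qed

\medskip
For Proposition \ref{p:decay} we use particles that come near $I$ only once. Let $\Pi$ be the measure on pieces obtained by choosing the duration $s$ with Lebesgue measure on $(0,\infty)$ and the path with $Q$. For a closed interval $J$ of length $\delta$, let $\Pi_J$ be the restriction of $\Pi$ to the pieces that stay in $J$ and have duration at most $\delta^\alpha$. The measure $\Pi_{[0,1]}$ is finite and nonzero. Consider the map that stretches space affinely from $[0,1]$ to $J$ and stretches time by $\delta^\alpha$. By stable scaling,
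\begin{equation}\label{eq:scale}
\text{it sends $\Pi_{[0,1]}$ to $\delta^{-1-\alpha}\Pi_J$, and it multiplies $\langle\Lambda_\eps,1\rangle$ by $\delta^\gamma$,}
\end{equation}
provided that $\eps$ is replaced by $\delta\eps$.

Let $O=(-1,\tau+1)$, $J\subset I$ and $\delta\le1$. Let $\mathcal E_J$ be the set of paths with the following properties: $\{u\le T:w_u\in O\}$ is an interval $[v,v+s)$ with $0<v<v+s\le T$; the length $s$ is at most $\delta^\alpha$; and the path stays in $J$ on this interval. Each such path determines the piece $\omega(w)=(s,w_{v+\cdot})$.

\begin{lem}\label{l:visit}
The image of $Q|_{\mathcal E_J}$ under $w\mapsto\omega(w)$ dominates $c_0T\,\Pi_J$, where $c_0>0$ does not depend on $J$ or $T$.
\end{lem}

\begin{proof}
Let $\pi_v(x)=P_x(w_u\notin O\text{ for all }u\le v)$. By transience $\pi_\infty(x)\to1$ as $|x|\to\infty$. So
\[
c_1=\inf_{y\in I}\int_{O^c}\pi_\infty(x)\nu(x-y)\,dx>0 .
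\]
By time reversal, $Q(w\text{ avoids }O\text{ before time }v,\ w_{v-}\in dx)=\pi_v(x)\,dx$. Apply the compensation formula to the jump into $J$ and to the jump out of $J$. For $g\ge0$, the integral $\int_{\mathcal E_J}g(\omega(w))\,Q(dw)$ equals
\begin{multline*}
\int_0^Tdv\int_{O^c}dx\,\pi_v(x)\int_Jdy\,\nu(y-x)\int_0^{\delta^\alpha\wedge(T-v)}ds\\
\times E_y\Big[g(s,w)\one_{\{w[0,s)\subset J\}}\int_{O^c}\nu(z-w_{s-})\,\pi_{T-v-s}(z)\,dz\Big].
\end{multline*}
This is at least $c_1^2(T-1)\int g\,d\Pi_J$.
\end{proof}

Take $k$ independent Poisson systems of pieces, with independent symmetric charges and intensities $N_1\Pi_{[0,1]},\dots,N_k\Pi_{[0,1]}$. Define
\[
\Sigma(N_1,\dots,N_k)=\sum\sigma_1\cdots\sigma_k\langle\Lambda(\omega_1,\dots,\omega_k),1\rangle,
\]
where $(\omega_l,\sigma_l)$ runs over the $l$-th system. Lemma \ref{l:ilt} applies to $\Pi_{[0,1]}$, whose second moment density is nonzero and at most $2U_1(x-y)$. So $\Sigma$ is the $L^2$-limit of its mollified versions, and it has finite positive variance. Let $\chi(v;N_1,\dots,N_k)=Ee^{iv\Sigma}$.

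\begin{lem}\label{l:cramer}
For $N\ge1$ and $v\in\R$, $\ 0\le\chi(v;N,\dots,N)\le\exp\{-c\min(1,N^kv^2)\}$.
\end{lem}

\begin{proof}
Given the last $k-1$ systems, $\Sigma$ has the form $\sum\sigma\,y(\omega)$, summed over the first system. Hence
\[
\chi(v;N_1,\dots,N_k)=E\exp\Big\{-N_1\int(1-\cos vy(\omega))\,\Pi_{[0,1]}(d\omega)\Big\}\ge0 .
\]
Let $n=\lfloor\sqrt N\rfloor\ge\sqrt N/2$. Then $N(1-\cos x)\ge1-\cos nx$. Using this for each of the $k$ systems in turn, we get
\[
\chi(v;N,\dots,N)\le\chi(n^kv;1,\dots,1).
\]
So it suffices to treat $N=1$. Write $\Sigma=\Sigma(1,\dots,1)$.

Dilate all pieces by a factor $\lambda<1$. By \eqref{eq:scale}, this multiplies $\Sigma$ by $\lambda^\gamma$ and changes the intensity to $\lambda^{-1-\alpha}\Pi_{[0,\lambda]}$. The new intensity is absolutely continuous with respect to $\Pi_{[0,1]}$. Both intensities dominate $\Pi_{[0,\lambda]}$, and both have $\lambda^{-1-\alpha}$ times its mass. Hence $\dtv(\lambda^\gamma\Sigma,\Sigma)\to0$ as $\lambda\uparrow1$.

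It follows that the law of $\Sigma$ is the limit in total variation, as $\eta\to0$, of the laws of $U\Sigma$, where $U$ is independent and uniform on $[1-\eta,1]$. These laws are absolutely continuous on $\R\setminus\{0\}$, so the law of $\Sigma$ is too. Since $P(\Sigma\ne0)>0$, we have $\chi(v)<1$ for $v\ne0$. By the Riemann--Lebesgue lemma, $\limsup_{|v|\to\infty}\chi(v)<1$. Near $0$, $1-\chi(v)\sim v^2E\Sigma^2/2$. These three facts give the bound.
\end{proof}

\noindent{\bf Proof of Proposition \ref{p:decay}} We may assume that $T\wedge|\theta|$ is large. Put $\delta=(T\wedge|\theta|)^{-1/(k+1)}$, and choose $j$ with $|\theta_j|\ge|\theta|/\sqrt m$. In $D_j$ choose $n_\delta\ge c/\delta$ closed intervals $J_i$ of length $\delta$, at distance at least $\delta$ from each other and from the endpoints of $D_j$. The sets $\mathcal E_{J_i}$ are disjoint.

By Lemma \ref{l:visit} and independent marking, we can split the particle system into independent subsystems $y_0,y_1,\dots,y_k$ with the following property. For $l\ge1$, all paths of $y_l$ lie in $\bigcup_i\mathcal E_{J_i}$, and their pieces form a Poisson system with intensity $(c_0T/k)\sum_i\Pi_{J_i}$ and independent symmetric charges.

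Let $\eps<\delta/2$, and write $Y(y_0,\dots,y_k)=\int\psi W_k$ with $u=1$. Let $y_l^0,y_l^1$ be independent copies of $y_l$. Apply the Schwarz inequality successively in $y_1,\dots,y_k$, and Jensen's inequality in $y_0$. This gives
\begin{equation}\label{eq:weyl}
|Ee^{iY}|^{2^k}\le E\exp\Big\{i\sum_{e\in\{0,1\}^k}(-1)^{e_1+\dots+e_k}\,Y(y_0,y_1^{e_1},\dots,y_k^{e_k})\Big\}.
\end{equation}
In the alternating sum, every term of $W_k$ that contains no particle from one of $y_1,\dots,y_k$ cancels. A term has only $k$ particles, so each remaining term contains exactly one particle from each of these subsystems. The sum therefore equals
\[
k!\int\psi(x)\prod_{l=1}^k\Big(\sum_{y_l^0}\sigma\ell_w(x)-\sum_{y_l^1}\sigma\ell_w(x)\Big)dx .
\]
By the symmetry of the charges, each factor comes from a charged Poisson system with doubled intensity. Mollified pieces in different intervals $J_i$ have disjoint supports, contained in $D_j$. So the integral splits into $n_\delta$ independent terms, one for each $J_i$. Use \eqref{eq:scale} and let $\eps\to0$ in \eqref{eq:weyl}. We obtain
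\[
|\phi_T(\theta)|^{2^k}\le\chi(v;N,\dots,N)^{n_\delta},\qquad v=k!\,\theta_jT^{-k/2}\delta^\gamma,\quad N=\frac{2c_0}kT\delta^{1+\alpha}.
\]
Here $T\delta^{1+\alpha}\ge T^{1-2/(k+1)}\ge T^{1/3}$, so $N\ge1$. Also
\[
N^kv^2\ge c|\theta|^2\delta^{2\gamma+k(1+\alpha)}\ge c|\theta|^2\delta^{2k+2}\ge c .
\]
Lemma \ref{l:cramer} now gives $|\phi_T(\theta)|\le e^{-c/\delta}$. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{p:dil}} We may assume that $\eta T$ is small, since otherwise the bound is trivial.

\emph{Step 1: deformation of one path.} Put $t_{m+1}=t_m+1$, $D_{m+1}=(t_m,t_{m+1}]$ and $D_0=\R\setminus(0,t_{m+1}]$. Let $\lambda_0=1$ and $\lambda_j=u_j^{1/\gamma}$ for $1\le j\le m$. Choose $\lambda_{m+1}$ so that $\sum_{j=1}^{m+1}\lambda_j|D_j|=t_{m+1}$. Then $|\lambda_j-1|\le C\eta$ for all $j$.

Let $\lambda(x)=\lambda_j$ on $D_j$, and let $g(x)=\int_0^x\lambda$. The homeomorphism $g$ is the identity on $D_0$, and $|g(x)-x|\le c_2\eta$ everywhere. For a stable path $w$, define a clock $\mathsf c$ and a path $\widetilde w$ by
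\[
\mathsf c(s)=\int_0^s\lambda(w_v)^\alpha dv,\qquad\widetilde w_{\mathsf c(s)}=g(w_s).
\]
Since $\alpha<1$, the increments of $w$ are the absolutely convergent sums of its jumps. The same is true of $\widetilde w$, because $g$ is Lipschitz. The compensator of the jump measure of $\widetilde w$ is $\widetilde\nu(\widetilde w_{s-},z)\,dz\,ds$, where
\[
\frac{\widetilde\nu(g(x),\,g(y)-g(x))}{\nu(g(y)-g(x))}=\lambda(x)^{-\alpha}\lambda(y)^{-1}\Big|\frac{g(y)-g(x)}{y-x}\Big|^{1+\alpha}.
\]
This ratio equals $1$ if $x$ and $y$ belong to the same $D_j$, and it is $1+O(\eta)$ in all cases. Therefore
\[
\int|\widetilde\nu(g(x),z)-\nu(z)|\,dz\le C\eta\,\kappa(x),\qquad
\kappa(x)=\int_{D_j^c}\nu(y-x)\,dy\quad(x\in D_j).
\]
Since $\alpha<1$ and only $D_0$ is unbounded, $\int\kappa<\infty$.

\emph{Step 2: coupling.} Using independent randomization, delete each jump $z$ of $\widetilde w$ with probability $(1-\nu(z)/\widetilde\nu(\widetilde w_{s-},z))^+$. Add new jumps at the rate $(\nu(z)-\widetilde\nu(\widetilde w_{s-},z))^+dz\,ds$. The resulting jump measure has the deterministic compensator $\nu(z)\,dz\,ds$, so it is a Poisson random measure (\cite{JS}, Theorem II.4.8). Adding up its jumps, starting from $g(w_0)$, gives a stable process $w'$.

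We have $w'=\widetilde w$ on $[0,T]$ unless a jump is deleted or added by time $T$. Given $w_0=x$, this has probability at most $C\eta E_x\int_0^{2T}\kappa(w_s)\,ds$. The integral of this bound over $x$ is at most $C\eta T$.

Carry out the construction for all particles independently, keeping their charges. With probability at least $1-C\eta T$, every $w'$ agrees with the corresponding $\widetilde w$ on $[0,T]$. The new particles form a Poisson system of stable processes. Its initial intensity has density $1/\lambda_j$ on $g(D_j)$, which is $1+O(\eta)$ and equals $1$ outside a bounded interval. So the law of the new system is absolutely continuous with respect to the law of the original one, and their total variation distance is at most $C\eta$. Let $F'$ be the functional $\Delta\xi^T$ of the new system. It is the limit in probability of its mollified versions, and
\begin{equation}\label{eq:FF}
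\dtv(F,F')\le C\eta .
\end{equation}

\emph{Step 3: two exceptional events.} The first event is that some original particle comes within $3c_2\eta$ of one of $t_0,\dots,t_{m+1}$ before time $2T$. By Lemma \ref{l:hit}, its probability is at most $CT\eta^{1-\alpha}$.

The second event concerns the time horizon. For every particle, $|\mathsf c^{-1}(T)-T|\le s_0:=C\eta T$, and we may assume $s_0\le1$. Put $\delta=s_0^{1/\alpha}$. The second event is that there are two different particles $w^i,w^j$ and times $s\in[T-s_0,T+s_0]$, $s'\in[0,2T]$ with
\[
w^i_s\in[-1,\tau+1],\qquad|w^i_s-w^j_{s'}|\le\delta .
\]
Cover $[-1,\tau+1]$ by at most $C/\delta$ intervals of length $\delta$. By the Mecke formula and Lemma \ref{l:hit}, the expected number of such pairs is at most
\[
C\delta^{-1}(\delta+s_0\delta^{1-\alpha})(\delta+T\delta^{1-\alpha})\le CT\delta^{1-\alpha}\le CT^2\eta^{1-\alpha}.
\]

\emph{Step 4: comparison of the functionals.} Suppose that the coupling succeeds and that neither exceptional event occurs. Let $\eps$ be small, depending on $\eta$ and $T$. For a particle $w$, let $L_w^*$ be its occupation measure up to time $\mathsf c^{-1}(T)$. The path $w$ stays away from the endpoints of $D_j$. Hence for $1\le j\le m$ and $x\in D_j$,
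\[
(f_{\lambda_j\eps}*L_{w'})(g(x))=\lambda_j^{\alpha-1}(f_\eps*L_w^*)(x).
\]

Consider a product of these functions over $k$ distinct particles. If $(f_\eps*L_w^*)(x)\ne(f_\eps*L_w)(x)$ for one of them, then that particle is within $\eps$ of $x$ at some time in $[T-s_0,T+s_0]$. All other particles then stay at distance more than $\eps$ from $x$ up to time $2T$, so their factors vanish. Since $k\ge2$, we may therefore replace every $L_w^*$ by $L_w$ in the product. Also, $f_{\lambda_j\eps}*L_{w'}$ vanishes on the symmetric difference of $D_j$ and $g(D_j)$.

Now integrate over $x\in D_j$ and sum over the particles. The version of $F_j'$ mollified with parameter $\lambda_j\eps$ equals $\lambda_j^{1+k(\alpha-1)}=u_j$ times the version of $F_j$ mollified with parameter $\eps$. Letting $\eps\to0$, we find that $F'_j=u_jF_j$ for all $j\le m$, outside an event of probability at most $CT^2\eta^{1-\alpha}$. Together with \eqref{eq:FF}, this proves the proposition. \qed

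\medskip
\noindent{\bf Proof of Theorem \ref{t:tv}} We use increments as coordinates, so that $\widehat\varrho_0=\phi$ and $\widehat\varrho_1=\Psi$.

\emph{Step 1: the functions $\varrho_0$ and $\varrho_1$.} Letting $T\to\infty$ in Proposition \ref{p:decay} gives $|\phi(\theta)|\le C\exp\{-c|\theta|^{1/(k+1)}\}$. By Proposition \ref{p:exp},
\[
|\Psi(\theta)|\le T^{1/\alpha-1}\big(|\phi_T(\theta)|+|\phi(\theta)|\big)+C(1+|\theta|)^4T^{1/\alpha-1-b_0}.
\]
Take $T=|\theta|^n$ with $n$ arbitrarily large, and use Proposition \ref{p:decay}. Since $b_0>1/\alpha-1$, it follows that $\Psi$ decays faster than any power.

Every derivative of $\phi$ or $\Psi$ has at most polynomial growth, because $\zeta$ and $V$ have all moments. By the Landau--Kolmogorov inequality on unit balls, these derivatives also decay faster than any power. Thus $\varrho_0,\varrho_1\in\mathcal S(\R^m)$. The function $\varrho_1$ is real because $\Psi(-\theta)=\overline{\Psi(\theta)}$, and $\int\varrho_1=\Psi(0)=0$. It is nonzero because, along the first axis, $\Psi(\theta)\sim\frac12k^2r_\alpha\theta_1^2EV_{t_1}^2$ as $\theta_1\to0$.

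\emph{Step 2: smoothing.} Let $F=\Delta\xi^T$. Esseen's concentration inequality (\cite{P}, Chapter 1) states that $P(|Y|\le r)\le Cr\int_{|v|\le1/r}|Ee^{ivY}|\,dv$ for any real random variable $Y$. With Proposition \ref{p:decay} it gives
\[
P(|F_j|\le T^{-2})\le CT^{-2}.
\]
Put $\eta=T^{-4/(1-\alpha)}$. Let $\widetilde F=(u_1F_1,\dots,u_mF_m)$, where the $u_j$ are uniform on $[1,1+\eta]$, independent of each other and of $F$. By Proposition \ref{p:dil}, $\dtv(F,\widetilde F)\le CT^{-2}$.

Given $F$, the vector $\widetilde F$ is uniform on a box with sides $\eta|F_j|$. Hence for $x\in\R^m$,
\[
\dtv(\widetilde F,\widetilde F+x)\le CT^{-2}+C|x|T^2/\eta .
\]
Let $M=4+4/(1-\alpha)$, and let $\mathcal N$ be an independent standard normal vector. The last two bounds give
\begin{equation}\label{eq:smooth}
\dtv(F,F+T^{-M}\mathcal N)\le CT^{-2}.
\end{equation}

\emph{Step 3: Fourier inversion.} Let $\varrho^T$ be the density of $F+T^{-M}\mathcal N$, and let $D=\varrho^T-\varrho_0-e_T\varrho_1$. Then
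\[
\widehat D(\theta)=\phi_T(\theta)\exp\{-T^{-2M}|\theta|^2/2\}-\phi(\theta)-e_T\Psi(\theta).
\]
Fix a small $\iota>0$ and put $\rho=T^\iota$. For $|\theta|\le\rho$, Proposition \ref{p:exp} gives $|\widehat D(\theta)|\le C\rho^4T^{-b_0}$. By Proposition \ref{p:decay},
\[
\int_{|\theta|>\rho}|\phi_T(\theta)|\exp\{-T^{-2M}|\theta|^2/2\}\,d\theta\le CT^{Mm}\exp\{-c\rho^{1/(k+1)}\}.
\]
By Step 1, $\int_{|\theta|>\rho}(|\phi|+|\Psi|)$ is also smaller than any power of $1/T$. Therefore $\sup|D|\le C\rho^{4+m}T^{-b_0}$, and
\[
\int_{|x|\le\rho}|D|\le C\rho^{4+2m}T^{-b_0}.
\]
Since $\varrho^T\ge0$ and $\int D=0$, we have
\[
\int_{|x|>\rho}|D|\le\int_{|x|>\rho}D+2\int_{|x|>\rho}(\varrho_0+e_T|\varrho_1|)
\le\int_{|x|\le\rho}|D|+2\int_{|x|>\rho}(\varrho_0+|\varrho_1|).
\]
The last integral is smaller than any power of $1/T$, by Step 1. Thus $\int|D|\le CT^{(4+2m)\iota-b_0}$. Choose $\iota$ with $(4+2m)\iota\le b_0-b$. Together with \eqref{eq:smooth}, this proves the theorem. \qed

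\end{document}
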